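\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\hypersetup{colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}

\title{Crossed homomorphisms and symplectic fake quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Akhmedov, Park, and Yeung on
the symplectic fake quadrics built from braids for the trefoil and for
$T(2,7)$. One linear system for crossed homomorphisms yields the first
homology, the part of the count of epimorphisms onto $S_3$ that
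involves the gluing, and a four-sheeted cover with first Betti number
one. This cover replaces the classification of complex surfaces and the
boundedness theorem for surfaces of general type. It also excludes
complex structures for every value of the gluing parameter, where the
original theorem excludes them for large values.
\end{abstract}

\maketitle

\section{Introduction}

Akhmedov, Park, and Yeung~\cite{APY} showed that a symplectic sum of
ruled surfaces can detect the braiding of the surface along which it is
formed. The braids
\[
 \beta_k=\sigma_1^{2k+1}\sigma_2\sigma_3\in B_4\quad(k\geq1),
 \qquad \sigma_1\in B_2
\]
determine genus-five multisections $F\subset\Sigma_2\times S^2$ and
$F'\subset\Sigma_3\times S^2$. For $m\geq1$, their manifold $Z_{k,m}$
is the sum along these surfaces with a gluing $\psi_m:F\to F'$. We
recall the framings and the gluing in Section~\ref{sec:sums}. Our aim
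is a simpler proof of their main result \cite[Theorem~1.1]{APY}, in the
following form.

\begin{theorem}\label{thm:main}
Let $k,m\geq1$. Then $Z_{k,m}$ is a closed symplectic four-manifold
that is aspherical and minimal, its rational cohomology ring is that of
$S^2\times S^2$, and
\[
 e(Z_{k,m})=4,\qquad \sigma(Z_{k,m})=0,\qquad
 H_1(Z_{k,m};\Z)\cong(\Z/2)^2\oplus\Z/(4m).
\]
The number of epimorphisms $\pi_1(Z_{k,m})\to S_3$ is $36$ if
$3\nmid k$ and $24$ if $3\mid k$, so $Z_{1,m}$ is not homeomorphic to
$Z_{3,m}$. Finally, $Z_{k,m}$ admits no complex structure.
\end{theorem}

The last assertion is proved in \cite{APY} for $m$ above an unspecified
bound. The other assertions appear there as stated.

The original proof uses three separate arguments. The first homology
comes from adapted framings and a Mayer--Vietoris matrix. The
epimorphisms are enumerated from a presentation of the fundamental
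group with explicit gluing words. Complex structures are excluded by
the classification of complex surfaces and the finiteness of the number
of differentiable types of minimal surfaces of general type with
$K^2=8$ and $\chi(\mathcal O)=1$.

We base all three conclusions on one observation. The group
$\pi_1(Z_{k,m})$ has a quotient $\Z/4*\Z/2$ in which the group of the
gluing hypersurface dies. A crossed homomorphism into a module over
this quotient is an ordinary homomorphism on the hypersurface group, so
it sees the gluing only through homology. The result is a linear system
in five unknowns (Proposition~\ref{prop:system}). For trivial modules
it gives $H_1$. For sign modules over $\F_3$ it gives $24$ epimorphisms
onto $S_3$. For the symmetries of a square it gives a four-sheeted
cover with $b_1=1$, so that $Z_{k,m}$ cannot be K\"ahler. The remaining
$12$ or $0$ epimorphisms are trivial on the surface generators and come
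from the equation $(k\pm1)r=0$ in $\F_3$ (Lemma~\ref{lem:odd}).

Sums along cyclic multisections were introduced by
Akhmedov~\cite{AkhmedovMultisections}. The gluing matrices and the
homology formula originate in work of Akhmedov and Yeung~\cite{AY}, as
described in \cite{AkhmedovFake,APY}. The construction and the
elementary topology in Section~\ref{sec:sums} follow \cite{APY}. The
proof of \cite[Proposition~7.2]{APY} already linearizes the gluing
relations inside $A_3\subset S_3$, and the calculation that ends our
Lemma~\ref{lem:odd} is essentially the one in its third case. We take
the definition of the manifolds from that paper but assume none of its
results.

Counting metacyclic quotients by linear algebra goes back to
Fox~\cite{Fox}; for the cohomological form see Matei and
Suciu~\cite{MateiSuciu}. Thurston~\cite{Thurston} used an odd first
Betti number to show that a symplectic manifold is not K\"ahler, and
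applying this test to finite covers is standard~\cite{ABCKT}.
Akhmedov~\cite{AkhmedovStein} used the homology of finite covers to
distinguish Stein fillings obtained from braided multisections.

\section{Braids, complements, and the gluing}
\label{sec:sums}

Our conventions agree with those of \cite{APY}. Thus
$[x,y]=xyx^{-1}y^{-1}$, the braid $\sigma_i$ acts on a free group by
$x_i\mapsto x_ix_{i+1}x_i^{-1}$ and $x_{i+1}\mapsto x_i$, and the
rightmost letter of a braid word acts first.

Let $g,p\geq2$, and let $\beta\in B_p$ induce a $p$-cycle. View $\beta$
as a smooth loop of $p$-point subsets of an open disk $D\subset S^2$.
Let $u:\Sigma_g\to S^1$ have degree one on the first standard generator
of $\pi_1(\Sigma_g)$ and degree zero on the others. The surface
\[
 F_\beta=\{(x,y)\in\Sigma_g\times S^2\mid y\in\beta(u(x))\}
\]
is a connected cyclic $p$-fold cover of $\Sigma_g$. Its normal bundle
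is pulled back from $TD$ and so is trivial. Locally $y$ is a function
of $u(x)$, so the area form of $S^2$ vanishes on $F_\beta$, and
$F_\beta$ is symplectic for any product form.

The exterior $M_\beta$ of $F_\beta$ fibers over $\Sigma_g$. The fiber
is a sphere with $p$ holes, with free fundamental group
$\langle x_1,\dots,x_p\mid x_1\cdots x_p\rangle$. A point outside $D$
gives a section, so $\pi_1(M_\beta)$ is the semidirect product of the
fiber group and $\pi_1(\Sigma_g)$. The first standard generator acts by
$\beta$ and the others act trivially. We join $\partial M_\beta$ to the
basepoint by the path that defines the meridian $x_1$.

\begin{lemma}\label{lem:boundary}
The group $\pi_1(\partial M_\beta)$ injects into $\pi_1(M_\beta)$. Its
image consists of the elements that commute with $x_1$ and project into
$\pi_1(F_\beta)\subset\pi_1(\Sigma_g)$.
\end{lemma}

\begin{proof}
We have $\pi_1(\partial M_\beta)\cong\pi_1(F_\beta)\times\Z$. The first
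factor injects into $\pi_1(\Sigma_g)$, and the generator of the second
maps to the fiber element $x_1$, which has infinite order. This proves
injectivity and one inclusion. An element with the two stated
properties differs from a boundary element by a fiber element that
commutes with $x_1$. Since $x_1$ is a free generator of the fiber
group, that element is a power of $x_1$.
\end{proof}

Write $F,M$ for the surface and exterior with $(\beta,g)=(\beta_k,2)$,
and $F',M'$ for those with $(\beta,g)=(\sigma_1,3)$. Both surfaces have
genus five. The braid $\sigma_1\sigma_2\sigma_3$ sends $x_j$ to
$x_1x_{j+1}x_1^{-1}$, with indices modulo four, while $\sigma_1^{2k}$
conjugates $x_1,x_2$ by $(x_1x_2)^k$ and fixes $x_3,x_4$. Put
\[
 w=(x_1x_2)^kx_1,\qquad z=wx_1w^{-1}.
\]
Then $G=\pi_1(M)$ has generators $x_1,\dots,x_4,a,b,c,d$. The relations
say that $b,c,d$ commute with every $x_j$ and that
\begin{gather}
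 x_1x_2x_3x_4=1,\qquad [a,b][c,d]=1,\label{eq:G}\\
 \begin{aligned}
 ax_1a^{-1}&=wx_2w^{-1},&\qquad ax_2a^{-1}&=zx_3z^{-1},\\
 ax_3a^{-1}&=zx_4z^{-1},& ax_4a^{-1}&=wx_1w^{-1}.
 \end{aligned}\label{eq:artin}
\end{gather}
The group $G'=\pi_1(M')$ is generated by a meridian $t$ and by
$\alpha,\eta,\gamma,\delta,\epsilon,\zeta$. The relations say that the
last five commute with $t$ and that
\begin{equation}\label{eq:Gprime}
 \alpha t\alpha^{-1}=t^{-1},\qquad
 [\alpha,\eta][\gamma,\delta][\epsilon,\zeta]=1.
\end{equation}

We next fix the framings. Set
\begin{equation}\label{eq:A}
 A=(w^{-1}a)(z^{-1}a)(z^{-1}a)(w^{-1}a).
\end{equation}
Read from the right, the four factors conjugate
$x_1\mapsto x_2\mapsto x_3\mapsto x_4\mapsto x_1$ by \eqref{eq:artin}.
Hence $A$ commutes with $x_1$, and it projects to $a^4$. By
Lemma~\ref{lem:boundary}, the following two lists of five pairs lie in
the respective boundary groups:
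\begin{equation}\label{eq:lists}
\begin{gathered}
 (A,b),\quad (a^rca^{-r},a^rda^{-r})\quad(r=0,1,2,3);\\
 (\alpha^2,\eta),\quad(\gamma,\delta),\quad(\epsilon,\zeta),\quad
 (\alpha\gamma\alpha^{-1},\alpha\delta\alpha^{-1}),\quad
 (\alpha\epsilon\alpha^{-1},\alpha\zeta\alpha^{-1}).
\end{gathered}
\end{equation}
Denote their classes in $H_1(\partial M)$ and $H_1(\partial M')$ by
$(e_j,f_j)$ and $(e'_j,f'_j)$, for $0\leq j\leq4$. They project to
symplectic bases of $H_1(F)$ and $H_1(F')$, because $F_\beta$ is the
connected sum of the cyclic $p$-fold cover of the torus in
$\Sigma_g=T^2\#\Sigma_{g-1}$ with $p$ copies of $\Sigma_{g-1}$.
Homotopy classes of normal framings correspond to splittings of
$H_1(\partial M_\beta)\to H_1(F_\beta)$. We use the framings in which
the listed classes are the push-offs of these bases.

Let $\psi_m:F\to F'$ be any orientation-preserving diffeomorphism that
makes the following identifications in homology:
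\begin{equation}\label{eq:gluing}
\begin{aligned}
 e'_0&=e_3+f_3,& f'_0&=f_3,\\
 e'_1&=(2-m)e_1+(m-1)f_1,&\qquad f'_1&=f_1-e_1,\\
 e'_2&=e_2-f_2,& f'_2&=f_2,\\
 e'_3&=e_4-f_4,& f'_3&=f_4,\\
 e'_4&=e_0,& f'_4&=f_0-e_0.
\end{aligned}
\end{equation}
Such a map exists, since each row has determinant one and every
integral symplectic matrix is induced by a diffeomorphism
\cite[Theorem~6.4]{FarbMargalit}. Define $Z_{k,m}=M\cup M'$ by gluing
$F\times S^1$ to $F'\times S^1$ with
$(x,\theta)\mapsto(\psi_m(x),-\theta)$. Its fundamental group is the
amalgam
\[
 \Gamma=G*_JG',\qquad J=\pi_1(\partial M),
\]
in which $t=x_1^{-1}$.

\begin{remark}\label{rem:same}
This definition includes the manifolds of \cite{APY}. Moving each $a$
in \eqref{eq:A} to the right gives the element $U_k^{-1}a^4$ of
\cite[Section~7]{APY}, so the lists \eqref{eq:lists} are the tuples
$\mathcal L_k$ and $\mathcal L'$ that define the framings there.
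Formula~\eqref{eq:gluing} is the $(2,4)$ matrix
$S_m:H_1(F')\to H_1(F)$ of \cite[Section~4.1]{APY}, and the gluing used
there is one particular diffeomorphism with matrix $S_m^{-1}$. Our
proof applies to all of them.
\end{remark}

\begin{proposition}\label{prop:topology}
The closed manifold $Z_{k,m}$ is symplectic, aspherical, and minimal,
with $e=4$ and $\sigma=0$.
\end{proposition}

\begin{proof}
Scale the product forms so that $F$ and $F'$ have equal area. By
Moser's theorem, $\psi_m$ is isotopic to a symplectomorphism. The sum
of two symplectic four-manifolds along symplectomorphic surfaces with
trivial normal bundles is symplectic for any choice of framings
\cite[Theorem~1.4]{Gompf}. The bundle structures give
$e=e(M)+e(M')=(-2)(-2)+(-4)\cdot0=4$, and Novikov additivity gives
$\sigma=0$.

The spaces $M$, $M'$, and $\partial M$ are bundles with aspherical base
and fiber, so they are aspherical. By a theorem of Whitehead, a union
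of two aspherical complexes along a connected aspherical subcomplex
that is $\pi_1$-injective in both is aspherical
\cite[Theorem~1B.11]{Hatcher}. This applies by
Lemma~\ref{lem:boundary}. Since $\pi_2=0$, no sphere has square $-1$.
\end{proof}

\section{Crossed homomorphisms and first homology}
\label{sec:system}

A crossed homomorphism, or \emph{cocycle}, from a group to a module $V$
is a map $g\mapsto\bar g$ with $\overline{gh}=\bar g+g\bar h$.
Equivalently, the maps $v\mapsto gv+\bar g$ form an affine action on
$V$. Thus values on generators define a cocycle exactly when they
respect the relations, and a cocycle on $\Gamma$ is a pair of cocycles
on $G$ and $G'$ that agree on $J$. The coboundaries $\bar g=v-gv$ are
the affine actions with a fixed point, and $H^1$ is the quotient of the
cocycles by the coboundaries. If $h$ acts trivially on $V$, then
\begin{equation}\label{eq:rules}
 \overline{hg}=\bar h+\bar g,\qquad \overline{ghg^{-1}}=g\bar h.
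\end{equation}

The maps $G\to\Z/4$ and $G'\to\Z/2$ that define the coverings
$F\to\Sigma_2$ and $F'\to\Sigma_3$ vanish on $J$. They combine to an
epimorphism
\[
 \Gamma\longrightarrow\Z/4*\Z/2
 =\langle a,\alpha\mid a^4=\alpha^2=1\rangle
\]
that kills all generators except $a$ and $\alpha$. Put
$N=1+a+a^2+a^3$.

\begin{proposition}\label{prop:system}
Let $V$ be a module over $\Z/4*\Z/2$. Taking the values
$\mu=\bar x_1$, $\bar a$, $\bar\alpha$, $\bar c$, $\bar d$ identifies
the cocycles $\Gamma\to V$ with the solutions of
\begin{subequations}\label{eq:system}
\begin{align}
 N\mu=(1+\alpha)\mu&=0,\label{s:mu}\\
 (1+\alpha)\bar\alpha&=a^2(\bar c+\bar d),\label{s:alpha}\\
 N\bar a-k(1-a^2)\mu&=\alpha a(\bar c-\bar d),\label{s:a}\\
 \alpha\bigl((2-m)\bar c+(m-1)\bar d\bigr)
   &=a^3(\bar c-\bar d),\label{s:m}\\
 \alpha(\bar d-\bar c)&=a^3\bar d,\label{s:cd}\\
 (a-1)\alpha a\,\bar c=(\alpha-1)a^2\bar d&=0.\label{s:fixed}
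\end{align}
\end{subequations}
The values on $b,\eta,\gamma,\delta,\epsilon,\zeta$ vanish whenever
$\bar c=\bar d=0$.
\end{proposition}

\begin{proof}
All generators except $a$ and $\alpha$ act by translations in the
affine action, so the commutation relations hold automatically. By
\eqref{eq:rules}, the relations \eqref{eq:artin} say that
$\bar x_j=a^{j-1}\mu$. With $\bar t=-\mu$, the relations \eqref{eq:G}
and \eqref{eq:Gprime} become \eqref{s:mu} and
\begin{equation}\label{eq:surface}
 (a-1)\bar b=(\alpha-1)\bar\eta=0.
\end{equation}
We have $\bar z=\mu$ and $\bar w=k(1+a)\mu+\mu$. Since $N\mu=0$,
formula \eqref{eq:A} gives
\[
 \bar A=N\bar a-(1+a^3)\bar w-(a+a^2)\bar z
 =N\bar a-k(2+a+a^3)\mu=N\bar a-k(1-a^2)\mu.
\]

The group $J$ acts trivially on $V$, so the two cocycles restrict to
homomorphisms $H_1(\partial M)\to V$. These agree exactly when
$\bar t=-\mu$ and the identifications \eqref{eq:gluing} are respected:
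\[
\begin{aligned}
 (1+\alpha)\bar\alpha&=a^2(\bar c+\bar d),& \bar\eta&=a^2\bar d,\\
 \bar\gamma&=(2-m)\bar c+(m-1)\bar d,&\qquad\bar\delta&=\bar d-\bar c,\\
 \bar\epsilon&=a(\bar c-\bar d),& \bar\zeta&=a\bar d,\\
 \alpha\bar\gamma&=a^3(\bar c-\bar d),& \alpha\bar\delta&=a^3\bar d,\\
 \alpha\bar\epsilon&=\bar A,& \alpha\bar\zeta&=\bar b-\bar A.
\end{aligned}
\]
The first three rows determine
$\bar\eta,\bar\gamma,\bar\delta,\bar\epsilon,\bar\zeta$, and the sum of
the two equations in the last row gives $\bar b=\alpha a\bar c$. After
substitution, the four remaining equations are
\eqref{s:alpha}--\eqref{s:cd}, and \eqref{eq:surface} is
\eqref{s:fixed}.
\end{proof}

\begin{corollary}\label{cor:homology}
We have $H_1(Z_{k,m};\Z)\cong(\Z/2)^2\oplus\Z/(4m)$. The eight
characters $\Gamma\to\{\pm1\}$ are obtained by choosing arbitrary
values on $x_1,a,\alpha$, and all of them are trivial on
$b,c,d,\eta,\gamma,\delta,\epsilon,\zeta$.
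\end{corollary}

\begin{proof}
Let $V$ be any abelian group with trivial action, so that cocycles are
homomorphisms. Equations \eqref{s:cd} and \eqref{s:a} give $\bar c=0$
and $\bar d=-4\bar a$. The others then read
\[
 2\mu=0,\qquad 2(\bar\alpha+2\bar a)=0,\qquad 4m\bar a=0.
\]
Since $V$ is arbitrary, $H_1$ is the direct sum of cyclic groups of
orders $2,2,4m$ generated by the classes of $x_1,\alpha a^2,a$. For
$V=\Z/2$ we get $\bar c=\bar d=0$, with $\mu,\bar a,\bar\alpha$
arbitrary.
\end{proof}

For a field $K$ of characteristic other than two, let $K_{+-}$,
$K_{-+}$, and $K_{--}$ denote $K$ with $a$ and $\alpha$ acting by the
indicated signs, in that order. Let $W$ be $\R^2$ with $a$ acting by a
quarter turn and $\alpha$ by a reflection.

\begin{corollary}\label{cor:table}
For all $k,m\geq1$, the first cohomology has the following dimensions:
\[
\begin{array}{c|cccc}
 V&K_{+-}&K_{-+}&K_{--}&W\\ \hline
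 \dim H^1(\Gamma;V)&0&0&2&1
\end{array}
\]
\end{corollary}

\begin{proof}
Since $a^2=\pm1$ on each module, \eqref{s:fixed} gives
$\alpha\bar d=\bar d$. For $K_{+-}$ this forces $\bar d=0$, and then
$\bar c=0$ by \eqref{s:cd}. On the other three modules $a-1$ is
invertible. There \eqref{s:fixed} gives $\bar c=0$, and \eqref{s:cd}
becomes $\bar d=a^{-1}\bar d$, so again $\bar d=0$. The system is
therefore reduced to
\[
 N\mu=(1+\alpha)\mu=(1+\alpha)\bar\alpha=0,\qquad
 N\bar a=k(1-a^2)\mu.
\]
Here $N=4$ on $K_{+-}$ and $N=0$ on the other modules. For the three
sign modules, the free unknowns are respectively $\bar\alpha$ alone,
$\bar a$ alone, and all of $\mu,\bar a,\bar\alpha$; the other unknowns
vanish. For $W$ the last equation is $2k\mu=0$. Thus $\mu=0$, while
$\bar a\in W$ is arbitrary and $\bar\alpha$ ranges over the line
$\ker(1+\alpha)$. The spaces of cocycles have dimensions $1,1,3,3$.
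None of the modules has a nonzero invariant vector, so the spaces of
coboundaries have dimensions $1,1,1,2$.
\end{proof}

\section{Distinguishing the sums}
\label{sec:count}

For a character $\chi:\Gamma\to\{\pm1\}$, let $n(\chi)$ be the
dimension of $H^1(\Gamma;\F_3)$ with $\Gamma$ acting through $\chi$.
Corollary~\ref{cor:table} covers the three nontrivial characters with
$\chi(x_1)=1$. We now treat the four with $\chi(x_1)=-1$.

\begin{lemma}\label{lem:odd}
Suppose that $\chi(x_1)=-1$, and put $\lambda=\chi(a)$. Then
$n(\chi)=1$ if $k+\lambda\equiv0\pmod3$, and $n(\chi)=0$ otherwise.
\end{lemma}

\begin{proof}
The coboundary of $v$ takes the value $2v$ on $x_1$, so each cohomology
class contains exactly one cocycle with $\bar x_1=0$. For such a
cocycle, a relation $gx_1=x_1^{\pm1}g$ gives $\bar g=-\bar g$, that is,
$\bar g=0$. The cocycle therefore vanishes on $b,c,d$ and on $G'$.
Conversely, a cocycle on $G$ with $\bar x_1=0$ vanishes on $J$ for the
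same reason, so it extends by zero over $G'$.

By Corollary~\ref{cor:homology}, the affine maps of $b,c,d$ are now the
identity. Only the relations among $a$ and the $x_j$ remain. Each $x_j$
acts on $\F_3$ by $-1$, so $x_1x_2x_3x_4=1$ says that
$(\bar x_1,\dots,\bar x_4)=(0,r,r+s,s)$ for some $r,s$. We have
$\overline{gx_jg^{-1}}=2\bar g+\chi(g)\bar x_j$, together with
$\bar w=-kr$ and $\bar z=-2kr$. The relations \eqref{eq:artin} become
\[
\begin{aligned}
 2\bar a&=-2kr-r,& 2\bar a+\lambda r&=-4kr-r-s,\\
 2\bar a+\lambda(r+s)&=-4kr-s,&\qquad 2\bar a+\lambda s&=-2kr.
\end{aligned}
\]
The first determines $\bar a$. Subtracting it from the others leaves
$\lambda r=-2kr-s$, $\lambda s=r$, and their sum. These are equivalent
to $s=\lambda r$ and $(k+\lambda)r=0$.
\end{proof}

\begin{proposition}\label{prop:count}
There are $36$ epimorphisms $\Gamma\to S_3$ if $3\nmid k$, and $24$ if
$3\mid k$.
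\end{proposition}

\begin{proof}
Identify $S_3$ with the affine group of $\F_3$. A homomorphism
$\Gamma\to S_3$ is then a character $\chi$ together with a cocycle for
$\chi$. It is onto exactly when $\chi\neq1$ and the action has no fixed
point, that is, when $\chi\neq1$ and the cocycle is not one of the
three coboundaries. The number of epimorphisms is therefore
\[
 \sum_{\chi\neq1}3\bigl(3^{n(\chi)}-1\bigr).
\]
By Corollary~\ref{cor:table}, the characters with $\chi(x_1)=1$
contribute $3(3^2-1)=24$. By Lemma~\ref{lem:odd}, the others contribute
nothing if $3\mid k$. If $3\nmid k$, then exactly one value of
$\chi(a)$ gives $n(\chi)=1$, and the two choices of $\chi(\alpha)$
contribute $6$ each.
\end{proof}

\section{Noncomplexity from a four-sheeted cover}
\label{sec:cover}

Let $\Gamma$ act on the four vertices of a square through $\Z/4*\Z/2$,
with $a\mapsto(1\,2\,3\,4)$ and $\alpha\mapsto(2\,4)$. The action is
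transitive, so it defines a connected four-sheeted cover
$\widehat Z\to Z_{k,m}$.

\begin{proposition}\label{prop:cover}
For all $k,m\geq1$, we have $b_1(\widehat Z)=1$, and $Z_{k,m}$ admits
no complex structure.
\end{proposition}

\begin{proof}
Shapiro's lemma \cite[III.6.2]{Brown} gives
$H^1(\widehat Z;\R)\cong H^1(\Gamma;\R^4)$, where $\R^4$ is the
permutation module. The lines spanned by $(1,1,1,1)$ and $(1,-1,1,-1)$
and the plane of vectors $(x,y,-x,-y)$ decompose this module as
\[
 \R^4\cong\R\oplus\R_{-+}\oplus W.
\]
Corollaries~\ref{cor:homology} and~\ref{cor:table} now give
$b_1(\widehat Z)=0+0+1=1$.

A compact complex surface is K\"ahler if and only if its first Betti
number is even \cite{Buchdahl,Lamari}. Since $b_1(Z_{k,m})=0$, a
complex structure on $Z_{k,m}$, with either orientation, would admit a
K\"ahler metric. The metric would lift to $\widehat Z$, whose first
Betti number is odd. This is a contradiction.
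\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{thm:main}}]
Propositions~\ref{prop:topology}, \ref{prop:count},
and~\ref{prop:cover} and Corollary~\ref{cor:homology} give everything
except the cohomology ring. Since $H_1$ is finite and $e=4$, we have
$b_1=b_3=0$ and $b_2=2$. The intersection form is unimodular of
signature zero, so its determinant is $-1$. A binary form of
determinant $-1$ is hyperbolic over $\Q$. Hence
$H^*(Z_{k,m};\Q)\cong H^*(S^2\times S^2;\Q)$ as graded rings.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AkhmedovMultisections}
A.~Akhmedov, \emph{Braided multisections and symplectic four-manifolds
with the rational cohomology of $S^2\times S^2$}, preprint (2026),
arXiv:2609.11727.

\bibitem{AkhmedovStein}
A.~Akhmedov, \emph{Braided multisections and aspherical Stein
fillings}, preprint (2026), arXiv:2611.01833.

\bibitem{AkhmedovFake}
A.~Akhmedov, \emph{Braided multisections and Akhmedov's fake quadrics},
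preprint (2026), arXiv:2611.06949.

\bibitem{APY}
A.~Akhmedov, B.~D.~Park, and S.-K.~Yeung, \emph{Fibered-knot braids and
symplectic fake quadrics}, preprint (2026), arXiv:2611.31820.

\bibitem{AY}
A.~Akhmedov and S.-K.~Yeung, \emph{Braided multisection sums, cyclic
covers, and fake quadrics}, preprint (2026).

\bibitem{ABCKT}
J.~Amor\'os, M.~Burger, K.~Corlette, D.~Kotschick, and D.~Toledo,
\emph{Fundamental groups of compact K\"ahler manifolds}, Math. Surveys
Monogr. 44, Amer. Math. Soc., 1996.

\bibitem{Brown}
K.~S.~Brown, \emph{Cohomology of groups}, Grad. Texts in Math. 87,
Springer, 1982.

\bibitem{Buchdahl}
N.~Buchdahl, \emph{On compact K\"ahler surfaces}, Ann. Inst. Fourier
\textbf{49} (1999), 287--302.

\bibitem{FarbMargalit}
B.~Farb and D.~Margalit, \emph{A primer on mapping class groups},
Princeton Univ. Press, 2012.

\bibitem{Fox}
R.~H.~Fox, \emph{Metacyclic invariants of knots and links}, Canad. J.
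Math. \textbf{22} (1970), 193--201.

\bibitem{Gompf}
R.~E.~Gompf, \emph{A new construction of symplectic manifolds}, Ann. of
Math. (2) \textbf{142} (1995), 527--595.

\bibitem{Hatcher}
A.~Hatcher, \emph{Algebraic topology}, Cambridge Univ. Press, 2002.

\bibitem{Lamari}
A.~Lamari, \emph{Courants k\"ahl\'eriens et surfaces compactes}, Ann.
Inst. Fourier \textbf{49} (1999), 263--285.

\bibitem{MateiSuciu}
D.~Matei and A.~I.~Suciu, \emph{Hall invariants, homology of subgroups,
and characteristic varieties}, Int. Math. Res. Not. (2002), no.~9,
465--503, arXiv:math/0010046.

\bibitem{Thurston}
W.~P.~Thurston, \emph{Some simple examples of symplectic manifolds},
Proc. Amer. Math. Soc. \textbf{55} (1976), 467--468.

\end{thebibliography}

\end{document}
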